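\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rep}{\mathsf{rep}}

\begin{document}

\title{A short proof that connectivity augmentation\\ is fixed-parameter tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex connectivity augmentation problem asks whether an $n$-vertex graph can be made $\lambda$-vertex-connected by adding at most $k$ edges from a given set of links.
Korhonen and Thorup~[FOCS'26] solved it in time $2^{\OO(k \log (k+\lambda))} n^{\OO(1)}$.
We give a short proof of their theorem that uses only Menger's theorem, maximum flows, and two standard uncrossing inequalities.
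It needs no unbreakable tree decompositions and no case distinction between stars and matchings of links, and it finds the links to branch on in polynomial time.

The same proof gives their $2^{\OO(k \log k)} n^{\OO(1)}$ bound for edge connectivity augmentation.
\end{abstract}

\section{Introduction}
Connectivity augmentation is the problem of making a graph well-connected by adding few edges.
We call a graph \emph{$\lambda$-vertex-connected} if deleting fewer than $\lambda$ vertices never leaves two or more components.
An instance of \emph{vertex connectivity augmentation} consists of an $n$-vertex graph $G$, a set $L$ of non-edges of $G$ called \emph{links}, and integers $\lambda$ and $k$.
A \emph{solution} is a set of at most $k$ links whose addition makes $G$ $\lambda$-vertex-connected.
Deleting edges instead of vertices gives the definitions of \emph{$\lambda$-edge-connected} and of \emph{edge connectivity augmentation}.

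The study of augmentation problems goes back to Eswaran and Tarjan~\cite{ET76}.
Both versions are NP-hard already for $\lambda=2$, which raises the question of whether they are fixed-parameter tractable (FPT).
Most of the early answers concern raising the connectivity by one.
This case is FPT in $k$ for edge connectivity, by Marx and V\'egh~\cite{MV15}, and for vertex connectivity with $\lambda \le 3$, by Nutov~\cite{Nut24}.
Carmesin and Ramanujan~\cite{CR26} handled arbitrary input graphs for $\lambda \le 4$, and Korhonen and Thorup~\cite{KT26} then did so for all $\lambda$.
Koana and Kumabe~\cite{KK26} have since given a single-exponential algorithm for $\lambda=2$.

In this paper, we give a simpler proof of the main theorem of Korhonen and Thorup.
To our knowledge, theirs is the only previous proof.

\begin{theorem}[\cite{KT26}]
\label{thm:main}
Vertex connectivity augmentation can be solved deterministically in time $2^{\OO(k \log (k+\lambda))} n^{\OO(1)}$.
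\end{theorem}

Their second theorem follows by leaving out some steps of our proof.

\begin{theorem}[\cite{KT26}]
\label{thm:edge}
Edge connectivity augmentation can be solved deterministically in time $2^{\OO(k \log k)} n^{\OO(1)}$.
\end{theorem}

\paragraph{Outline of the proof.}
We compute a small set of links that meets some solution, and branch on it.
A \emph{fragment} is a side of a vertex cut of size $<\lambda$.
We use three facts about fragments.
\begin{enumerate}
\item We can find a \emph{leaf}: a fragment $U$ such that every fragment meeting $U$ misses fewer than $\lambda$ of its vertices.
\item For each link $ab$ of a minimal solution there are fragments $P \ni a$ and $Q \ni b$ such that any link between $P$ and $Q$ can replace $ab$.
\item If a solution exists, then every vertex set has a subset of size at most $4k\lambda$ that meets the same fragments.
\end{enumerate}
A solution must have a link $ab$ with $a \in U$.
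By the third fact we can, without knowing $Q$, mark a few vertices of $U$ so that one of them has a link into $Q$.
After $\lambda$ rounds of this, we have marked either $a$ or $\lambda$ such vertices.
In both cases some marked vertex with a link into $Q$ lies in $P$.
The third fact then lets us keep only a few links at each marked vertex.

\paragraph{Comparison to~\cite{KT26}.}
The plan of branching on the links at a leaf comes from~\cite{KT26}, who build on~\cite{CR26}.
The second and third facts (Lemmas~\ref{lem:exchange} and~\ref{lem:rep}) are streamlined forms of their argument for links that share an endpoint.
The simplification lies in the two remaining parts of their proof.

First, Korhonen and Thorup deduce the existence of their leaf from unbreakable tree decompositions~\cite{CDHH14,CKL21}, and locate it by a separate branching algorithm.
Our notion of a leaf is slightly weaker, as it includes all fragments with fewer than $\lambda$ vertices.
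This lets us stop whenever small sets would obstruct uncrossing, so that a direct descent both proves existence and finds the leaf.
The descent adapts the uncrossing argument of Gomory and Hu~\cite{GH61}, and one of its steps is a size comparison familiar from Mader's work on atoms~\cite{Mad71}.

Second, they treat large matchings of links with a second notion of domination, which has its own exchange argument, its own counting argument, and another branching algorithm to test it.
The $\lambda$ rounds of marking replace all of this.
We branch on $\OO(k^2\lambda^3)$ links instead of their $\OO(k^2\lambda^2)$, which does not affect Theorem~\ref{thm:main}, and we find these links in polynomial time instead of time $2^{\OO(k \log(k+\lambda))} n^{\OO(1)}$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelims} collects standard facts about fragments.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:vertex} and Theorem~\ref{thm:edge} in Section~\ref{sec:edge}.
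Section~\ref{sec:conclusions} discusses open problems.

\section{Preliminaries}
\label{sec:prelims}
Graphs are simple and undirected, and $V=V(G)$.
We write $G \cup F$ for $G$ with the edges $F$ added.
For $X \subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$, and let
\[N[X] = X \cup N(X), \qquad X^* = V \setminus N[X], \qquad d(X) = |N(X)|.\]
We call $d(X)$ the \emph{order} of $X$.
Note that $(X \cup Y)^* = X^* \cap Y^*$, that $X \subseteq (X^*)^*$, and that $d(X^*) \le d(X)$.
The set $X$ \emph{separates} two non-empty sets, or two vertices, if one of them lies in $X$ and the other in $X^*$.

A \emph{fragment} is a set $X$ of order $<\lambda$ such that $X$ and $X^*$ are both non-empty.
Thus a graph is $\lambda$-vertex-connected exactly when it has no fragment.
If $X$ is a fragment, then so is $X^*$, and so is every non-empty subset of $X$ of order $<\lambda$.
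Throughout, \emph{minimal} means inclusion-wise minimal.
The following is immediate from the definitions.

\begin{observation}
\label{obs:add}
Every fragment of $G \cup F$ is a fragment of $G$.
If $G \cup F$ has no fragment, then every fragment of $G$ contains an endpoint of an edge in $F$.
\end{observation}

We use two well-known inequalities (see e.g.~\cite{JJ05}).

\begin{lemma}
\label{lem:uncross}
For all $X,Y \subseteq V$,
\begin{align}
d(X \cap Y) + d(X \cup Y) &\le d(X)+d(Y), \label{eq:sub}\\
d(X \cap Y^*) + d(Y \cap X^*) &\le d(X)+d(Y). \label{eq:posi}
\end{align}
\end{lemma}
\begin{proof}
For~\eqref{eq:sub}, write $d(X)=|N[X]|-|X|$ and use $N[X \cup Y] = N[X] \cup N[Y]$ and $N[X \cap Y] \subseteq N[X] \cap N[Y]$.
For~\eqref{eq:posi}, a vertex of $N(X \cap Y^*)$ lies in $N(X) \setminus Y$ or in $N(Y) \cap X$.
Symmetrically, a vertex of $N(Y \cap X^*)$ lies in $N(Y) \setminus X$ or in $N(X) \cap Y$.
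The sizes of these four sets sum to $d(X)+d(Y)$.
\end{proof}

All of our computations reduce to minimum cuts.
Given $\emptyset \neq A \subseteq M \subseteq V$, we can minimize $d(X)$ subject to $A \subseteq X \subseteq M$ as follows: join a new vertex $t$ to all of $V \setminus M$, delete a smallest subset of $V \setminus A$ that disconnects $A$ from $t$, and let $X$ consist of the vertices still reachable from $A$.
In particular, we can find a set of minimum order separating two given sets.
By trying all choices of a vertex of $X$ and a vertex of $X^*$, we can also find a fragment $X$ with $A \subseteq X \subseteq M$ if there is one, where $A$ may now be empty.
Repeating this gives a minimal fragment inside any given fragment.
All of these take polynomial time.

\section{Vertex connectivity augmentation}
\label{sec:vertex}
We now prove the three facts from the outline and combine them into Theorem~\ref{thm:main}.
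If $n \le \lambda$, then only the complete graph is $\lambda$-vertex-connected and the problem is trivial, so in this section we assume $n > \lambda \ge 1$.

\subsection{Finding a leaf}
A \emph{leaf} is a fragment $U$ such that $|U \setminus P| < \lambda$ for every fragment $P$ that meets $U$.
Every fragment with fewer than $\lambda$ vertices is a leaf.
A fragment $U$ is also a leaf if no fragment separates two of its vertices, since then $U \setminus P \subseteq N(P)$.

\begin{lemma}
\label{lem:leaf}
If $G$ has a fragment, then it has a leaf, and one can be found in polynomial time.
\end{lemma}

We look for the leaf in a shrinking region.
Call a set $X \subseteq V$ \emph{good} if every fragment $C$ satisfies
\[\min \{d(X \cap C),\, d(X \cap C^*)\} \le d(C).\]
For example, $V$ is good.
If $C$ separates two subsets of $X$, then so do $X \cap C$ and $X \cap C^*$.
Hence a fragment that separates two subsets of a good set $X$ can be chosen inside $X$, without increasing its order.
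The next lemma supplies new good sets.

\begin{lemma}
\label{lem:good}
Let $Y$ have minimum order among the sets separating $U$ and $W$, where $U \subseteq Y$ and $W \subseteq Y^*$.
If $W$ is a minimal fragment and $|W| \ge \lambda$, then $Y$ is good.
\end{lemma}
\begin{proof}
Let $C$ be a fragment.
As $|W| > d(C)$, the set $W$ meets $C^*$ or $C$.
Suppose that it meets $C^*$, and therefore also $Z = (Y \cup C)^*$.
The minimality of $W$ gives $d(Z \cap W) \ge d(W)$, so $d(Z) \ge d(Z \cup W)$ by~\eqref{eq:sub}.
Since $W \subseteq Z \cup W \subseteq Y^*$, the set $Z \cup W$ separates $U$ and $W$.
Thus
\[d(Y \cup C) \ge d(Z) \ge d(Z \cup W) \ge d(Y),\]
and~\eqref{eq:sub} yields $d(Y \cap C) \le d(C)$.
If instead $W$ meets $C \subseteq (C^*)^*$, then the same argument applied to $C^*$ yields $d(Y \cap C^*) \le d(C^*) \le d(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:leaf}]
We maintain a good set $X$ and a minimal fragment $U \subseteq X$, starting with $X=V$.
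If no fragment separates two vertices of $U$, we return $U$.
Otherwise we find such a fragment $C$, and as $X$ is good, we can take $C \subseteq X$.
Now $R = U \cap C^*$ is a non-empty proper subset of $U$, so $d(R) \ge \lambda > d(U)$.

\emph{Case 1: $C \cap U^* = \emptyset$.}
Then $C$ and $N(R)$ are disjoint subsets of $N[U]$, so
\[|C| \le |U|+d(U)-d(R) < |U|.\]
We replace $U$ by a minimal fragment inside $C$, and repeat.

\emph{Case 2: $C \cap U^* \neq \emptyset$.}
By~\eqref{eq:posi} we have $d(C \cap U^*) \le d(C)+d(U)-d(R) < \lambda$, so we can find a minimal fragment $W \subseteq C \cap U^* \subseteq X$.
Let $Y$ be a set of minimum order separating $U$ and $W$.
It is a fragment, because $U$ itself separates them, so we can take $Y \subseteq X$.
Both $U$ and $W$ are minimal fragments, so after possibly swapping their names we have $U \subseteq Y$ and $W \subseteq Y^*$.
If $|W|<\lambda$, we return $W$.
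Otherwise $Y$ is good by Lemma~\ref{lem:good}, and it is smaller than $X$ because it misses $W$.
We replace $X$ by $Y$, and repeat.

Each repetition either shrinks $X$, or keeps $X$ and decreases $|U|$.
So we return a leaf after $\OO(n^2)$ repetitions.
\end{proof}

\subsection{Replacing links}
We first describe a set of links that can stand in for a given link of a solution.

\begin{lemma}
\label{lem:exchange}
Let $S$ be a minimal solution and $ab \in S$.
There are fragments $P \ni a$ and $Q \ni b$ of $G$ such that $(S \setminus \{ab\}) \cup \{a'b'\}$ is a solution for every link $a'b'$ with $a' \in P$ and $b' \in Q$.
\end{lemma}
\begin{proof}
We work in the graph $H = G \cup (S \setminus \{ab\})$, which has a fragment because $S$ is minimal.
By Observation~\ref{obs:add}, every fragment of $H$ contains $a$ or $b$.
Applying this to $C$ and $C^*$ shows that every fragment $C$ of $H$ separates $a$ and $b$.
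By Menger's theorem for $G \cup S$, the graph $H$ has $\lambda-1$ internally disjoint paths from $a$ to $b$.

If two fragments $C$ and $D$ of $H$ contain $a$, then $C \cup D$ separates $a$ and $b$, so $d(C \cup D) \ge \lambda-1$, and~\eqref{eq:sub} gives $d(C \cap D) \le \lambda-1$.
Hence the intersection $P$ of all fragments of $H$ containing $a$ is a fragment of $H$, and so of $G$.
Define $Q$ in the same way for $b$.

Suppose that $H \cup \{a'b'\}$ has a fragment.
Then it has two disjoint fragments with no edge between them.
Both are fragments of $H$, so one contains $P$ and the other contains $Q$.
But then $a'b'$ is an edge between them.
\end{proof}

The algorithm does not know $Q$, so it uses representatives that work for all fragments at once.

\begin{lemma}
\label{lem:rep}
Given $B \subseteq V$, we can compute in polynomial time a set $\rep(B) \subseteq B$ that meets every fragment that $B$ meets.
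If the instance has a solution, then $|\rep(B)| \le 4k\lambda$.
\end{lemma}
\begin{proof}
Start with $T=B$.
As long as there is $b \in T$ such that no fragment $Q$ has $Q \cap T = \{b\}$, delete $b$ from $T$.
This does not change which fragments $T$ meets.
Let $\rep(B)$ be the final set $T$, and for each $b \in T$ let $Q_b$ be minimal among the fragments with $Q_b \cap T = \{b\}$.

Suppose that $Q_b$ and $Q_c$ intersect, where $b \neq c$.
We claim that $b \in N(Q_c)$ or $c \in N(Q_b)$.
Otherwise $b \in Q_b \cap Q_c^* \subsetneq Q_b$ and $c \in Q_c \cap Q_b^* \subsetneq Q_c$.
By~\eqref{eq:posi}, one of these two subsets has order $<\lambda$, contradicting the choice of $Q_b$ or $Q_c$.

So if a vertex lies in $m$ of the sets $Q_b$, then $\binom{m}{2} \le m(\lambda-1)$, and hence $m < 2\lambda$.
The links of a solution have at most $2k$ endpoints, and each $Q_b$ contains one of them by Observation~\ref{obs:add}.
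Thus $|T| \le 4k\lambda$.
\end{proof}

\subsection{Putting things together}
For $A \subseteq V$, let $L(A) = \{b \in V \mid ab \in L \text{ for some } a \in A\}$.

\begin{lemma}
\label{lem:together}
If $G$ is not $\lambda$-vertex-connected, we can compute in polynomial time a set $L' \subseteq L$ with the following property.
If the instance has a solution, then $|L'| \le 16k^2\lambda^3$ and some solution contains a link of $L'$.
\end{lemma}
\begin{proof}
Find a leaf $U$ by Lemma~\ref{lem:leaf}, and mark vertices of $U$ in $\lambda$ rounds.
In each round, let $A$ be the set of vertices of $U$ that are unmarked when the round begins, and for each vertex of $\rep(L(A))$ mark one vertex of $A$ that has a link to it.
After the last round, output
\[L' = \{uv \mid u \text{ is marked and } v \in \rep(L(\{u\}))\}.\]

Suppose that $S$ is a minimal solution.
By Lemma~\ref{lem:rep}, at most $4k\lambda^2$ vertices are marked, and $|L'| \le 16k^2\lambda^3$.
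By Observation~\ref{obs:add}, there is $ab \in S$ with $a \in U$.
Let $P \ni a$ and $Q \ni b$ be given by Lemma~\ref{lem:exchange}.

We claim that some marked vertex $a' \in P$ has a link into $Q$.
If $a$ is marked, take $a'=a$.
Otherwise, in every round $L(A)$ contains $b$, so $\rep(L(A))$ meets $Q$, and we mark a new vertex that has a link into $Q$.
This gives $\lambda$ such vertices in $U$, and as $|U \setminus P| < \lambda$, one of them lies in $P$.

Since $L(\{a'\})$ meets $Q$, there is $b' \in \rep(L(\{a'\})) \cap Q$.
Then $a'b' \in L'$, and $(S \setminus \{ab\}) \cup \{a'b'\}$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is $\lambda$-vertex-connected, return the empty solution.
Otherwise, reject if $k=0$ or if the set $L'$ of Lemma~\ref{lem:together} has more than $16k^2\lambda^3$ links.
In the remaining case, recurse on $(G \cup \{e\}, L \setminus \{e\}, \lambda, k-1)$ for each $e \in L'$.
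If one of these calls finds a solution, return it together with $e$, and otherwise reject.
This is correct by Lemma~\ref{lem:together}.
The search tree has depth at most $k$, so it has $\OO((16k^2\lambda^3)^k) = 2^{\OO(k \log(k+\lambda))}$ nodes, and each node takes polynomial time.
\end{proof}

\section{Edge connectivity augmentation}
\label{sec:edge}
In this section, let $d(X)$ be the number of edges leaving $X$, let $X^* = V \setminus X$, and define fragments and good sets from these as before.
A graph is then $\lambda$-edge-connected exactly when it has no fragment.
Observation~\ref{obs:add} is still immediate, \eqref{eq:sub} and~\eqref{eq:posi} hold because the cut function is submodular and symmetric, and the computations reduce to minimum edge cuts.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The three ingredients change as follows.
\begin{enumerate}
\item Lemma~\ref{lem:good} no longer needs $|W| \ge \lambda$, since $C \cup C^* = V$.
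So in the proof of Lemma~\ref{lem:leaf} we drop the step that returns $W$.
Case~1 cannot occur, as it would give $C \subsetneq U$.
We obtain a fragment $U$ that is contained in every fragment that it meets.
\item Lemma~\ref{lem:exchange} holds with the same proof, using edge-disjoint paths.
\item In the proof of Lemma~\ref{lem:rep} we always have $b \in Q_c^*$ and $c \in Q_b^*$.
So the sets $Q_b$ are pairwise disjoint, and $|\rep(B)| \le 2k$ if a solution exists.
\end{enumerate}
Let $L'$ contain, for each vertex of $\rep(L(U))$, one link joining it to $U$.
Suppose that $S$ is a minimal solution, so that $|L'| \le 2k$.
Take $ab \in S$ with $a \in U$, and let $P$ and $Q$ be given by Lemma~\ref{lem:exchange}.
Then $U \subseteq P$ and $\rep(L(U))$ meets $Q$, so a link of $L'$ can replace $ab$.
Branching on $L'$ as before takes time $(2k)^k n^{\OO(1)}$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}
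We have shown that uncrossing and a single search tree suffice for both theorems of~\cite{KT26}.
Our proof does not settle the two questions asked there: whether the vertex version is FPT in $k$ alone, and whether the theorems extend to arbitrary link weights.
For the first question, $\lambda$ enters our branching degree in just two ways, through the size of $\rep(B)$ and through the number of marking rounds.
For the second, the obstacle is that the replacement link may be heavier than the link it replaces.

\end{document}
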